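# Sharp a priori $L^p$ estimates for oscillatory Riemann–Hilbert problems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper determines, up to constant factors, the best a priori $L^p$ bound for the Riemann–Hilbert problem (RHP) of the defocusing nonlinear Schrödinger equation, and extends it to all polynomial phases (see Theorem 1.9 below). A bound uniform in space and time was first proved by Deift and Zhou [DZ1], in connection with their perturbation theory [DZ2]. Our upper bound rests on Comparison Lemma 1.6, which reduces the question to a pointwise inequality for scalar analytic functions with values in a sector. No contour is deformed, and no model problem is solved at the stationary points. The lower bound comes from explicit examples. We then show that a uniform bound persists when the reflection coefficient is only continuous, or of vanishing mean oscillation (see Theorem 1.11).

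We first set up the objects involved. Let
$$Cf(z)=\int_{\mathbb R}\frac{f(s)}{s-z}\frac{ds}{2\pi i},$$
and let $C^\pm$ be its boundary values from the half-planes $\mathbb C_\pm$. For $1<p<\infty$, the operators $P_\pm=\pm C^\pm$ project $L^p(\mathbb R)$ onto the Hardy spaces $\mathcal H^p_\pm$. To a function $b$ with $\|b\|_\infty<1$ we attach the jump matrix
$$v=\begin{pmatrix}1-|b|^2&b\\-\bar b&1\end{pmatrix}=(v^-)^{-1}v^+,\qquad v^-=\begin{pmatrix}1&-b\\0&1\end{pmatrix},\quad v^+=\begin{pmatrix}1&0\\-\bar b&1\end{pmatrix},\tag{1.1}$$
and the operator $C_vf=C^-(f(v-I))$. It is enough to let $C_v$ act on row vectors. Put
$$R_p(b)=\|(1-C_v)^{-1}\|_{L^p\to L^p},\qquad T_b=1-P_+bP_-\bar b,\tag{1.2}$$
with $R_p(b)=\infty$ if the inverse does not exist.

**Proposition 1.3.** *Let $1<p<\infty$ and $1/p+1/p'=1$. The following hold with constants depending only on $p$.*

(a) *$R_p(b)\asymp\|T_b^{-1}\|_{L^p\to L^p}\asymp R_{p'}(b)\ge c$. Moreover, $R_p(b)$ is unchanged when $b$ is translated or dilated.*

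(b) *Suppose that $\Psi,\Psi^{-1}$ are bounded analytic matrix functions on $\mathbb C\setminus\mathbb R$ and that $\Psi_+=\Psi_-v$. Then $R_p(b)\asymp1+\|S\|_{L^p\to L^p}$, where $SF=(C^+(F\Psi_+^{-1}))\Psi_+$.*

*Proof.* For a row $\mu=(\mu_1,\mu_2)$,
$$(1-C_v)(\mu v^-)=(\mu_1-P_-\bar b\mu_2,\ \mu_2-P_+b\mu_1),$$
and $T_b$ is a Schur complement of this block operator. With $K=P_+$ and $L=bP_-\bar b$ we have $T_b=1-KL$ and $T_b^*=1-LK$. The identity $(1-KL)^{-1}=1+K(1-LK)^{-1}L$, and the one with $K,L$ interchanged, compare $p$ with $p'$. The rest of (a) is immediate.

For (b), the Plemelj formula shows that the problem $M_+=M_-v+F$, $M_\pm\in\mathcal H^p_\pm$, has a unique solution for each $F\in L^p$, with $M_+=SF$. By [DZ1, Proposition 1.12], this implies that $1-C_v$ is invertible and that
$$(1-C_v)^{-1}f=(S(f(v-I))+f)v^{-1},\qquad SF=((1-C_v)^{-1}C^-F)v+F.\qquad\square$$

If $\|b\|_\infty\le\rho<1$, then $\|T_b-1\|_{L^2\to L^2}\le\rho^2$. This gives the familiar bound $R_2(b)\le c/(1-\rho)$. In view of (a), only $p>2$ remains to be studied.

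**Normalized RHP.** Suppose in addition that $b\in C_c^\infty(\mathbb R)$. Since $R_2(b)<\infty$, there is a unique matrix function $m$, analytic off $\mathbb R$, with $m_+=m_-v$ and $m=I+O(1/z)$. As usual for smooth jumps, $m$ is smooth up to $\mathbb R$ from each side and $\det m=1$. For a row vector $\xi\ne0$ define
$$h_\xi(z)=\xi\,m(z)\,m(\bar z)^*\,\xi^*,\qquad z\in\mathbb C_+.\tag{1.4}$$
Throughout the paper $0<\rho<1$, and
$$\varepsilon=1-\rho,\qquad\alpha=\frac{\arcsin\rho}{\pi},\qquad\Phi_p(N,\rho)=\frac1{1-\rho}\int_1^Nu^{\alpha-1/p}\,\frac{du}u.\tag{1.5}$$
The function $h_\xi$ is analytic, and we will see that $|\arg h_\xi|\le\pi\alpha$. The following lemma makes no reference to a phase.

**Comparison Lemma 1.6.** *Let $b\in C_c^\infty$, $\|b\|_\infty\le\rho$ and $N\ge2$. Suppose that*
$$\varepsilon|\xi m_+(z)|^2\le c_0N^{2\alpha}\operatorname{Re}h_\xi(z+iy)\qquad\text{for all }\xi\neq0,\ z\in\mathbb R,\ y>0.\tag{1.7}$$
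*Then $R_p(b)\le c(p,c_0)\,\Phi_p(N,\rho)$ for $2<p<\infty$.*

We apply it to $b=re^{i\theta}$, where $r$ lies in the Sobolev space $H^1$, normed by $\|r\|_{H^1}^2=\|r\|_2^2+\|r'\|_2^2$. Deift and Zhou [DZ1, Theorem 1.48] proved that if $\|r\|_{H^1}\le\lambda$ and $\|r\|_\infty\le\rho$, then
$$R_p\big(re^{i(xz-tz^2)}\big)\le\frac{c(1+\lambda)^{\ell_1}}{(1-\rho)^{\ell_2}},\qquad x,t\in\mathbb R.\tag{1.8}$$
Their exponents are $\ell_1=7+2/p$ and any $\ell_2>31+12/p$. For $p=4$ they reduce these by interpolation to any $\ell_1>15/4$ and $\ell_2>35/2$. Our main result gives the exact order in both parameters.

**Theorem 1.9.** *Let $2<p<\infty$, $\lambda\ge1$, $0<\rho<1$, and set*
$$N=\lambda^4+\frac{\lambda^2}{1-\rho}.$$

(a) *If $\|r\|_{H^1}\le\lambda$ and $\|r\|_\infty\le\rho$, then for every $d\ge1$ and every real polynomial $\theta$ of degree at most $d$,*
$$R_p(re^{i\theta})\le c(p,d)\,\Phi_p(N,\rho).$$

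(b) *There is an absolute constant $\lambda_0$ with the following property. If $\lambda\ge\lambda_0$, there exist $x\in\mathbb R$ and $r$ with $\|r\|_{H^1}\le\lambda$, $\|r\|_\infty\le\rho$, such that*
$$R_p(re^{ixz})\ge c(p)\,\Phi_p(N,\rho).$$

*The same statements hold with $R_{p'}$ in place of $R_p$.*

Some lower bound on $\lambda$ is needed in (b), because $\|r\|_\infty\le\|r\|_{H^1}$. For fixed $\rho$ and $\lambda\to\infty$, the best bound stays bounded if $\rho<\sin(\pi/p)$. It has order $\log\lambda$ if $\rho=\sin(\pi/p)$, and order $\lambda^{4(\alpha-1/p)}$ if $\rho>\sin(\pi/p)$.

**Corollary 1.10.** *Let $2<p<\infty$. Estimate (1.8) holds for all $\lambda$ and $\rho$, with $c=c(p)$, if and only if*
$$\ell_1\ge2-\frac4p\qquad\text{and}\qquad\ell_2\ge\frac32-\frac1p.$$
*In particular, the optimal exponents for $p=4$ are $\ell_1=1$ and $\ell_2=5/4$.*

*Proof.* For sufficiency, use $\alpha<1/2$ and $N\le2\lambda^4/\varepsilon$ for $\lambda\ge1$. Conversely, (b) with $\rho$ fixed and $\lambda\to\infty$ gives $\ell_1\ge4(\alpha-1/p)$ for every $\alpha\in(1/p,1/2)$. With $\lambda=\lambda_0$ and $\rho\to1$ it gives the condition on $\ell_2$. $\square$

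If one asks only for uniformity in the phase, no derivative of $r$ is needed.

**Theorem 1.11.** *Suppose that $\|r\|_\infty<1$ and that $r$ lies in the closure of $C_c^\infty(\mathbb R)$ in BMO. Then for $1<p<\infty$ and $d\ge1$, $R_p(re^{i\theta})$ is bounded uniformly over the real polynomials $\theta$ of degree at most $d$.*

The closure in question contains every continuous function that vanishes at infinity, and all of $H^{1/2}(\mathbb R)$.

**Remark 1.12.**

(a) Chen, Liu and Tian [CLT] obtain a uniform bound for the quadratic phase by the $\bar\partial$-method. They take $r$ in the weighted space $H^{1,1}$ and first bound $m_\pm$ in $L^\infty$. Do [Do] treats general phases in the limit of large time. Letting $y\to\infty$ in (1.7), which is verified in Section 3, gives $\|m_\pm\|_\infty\le c(d)\,\varepsilon^{-1/2}N^\alpha$, with no weight and no restriction on time.

(b) Boundedness for fixed $\rho<\sin(\pi/p)$ is not new. It follows from a Neumann series and the Hollenbeck–Verbitsky theorem $\|P_\pm\|_{L^p\to L^p}=1/\sin(\pi/p)$ [HV].

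(c) Several ideas are borrowed. Sectoriality is a classical tool in factorization theory [CG], and $m(z)m(\bar z)^*$ is essentially the Weyl matrix of the Zakharov–Shabat operator. Section 2 uses the convex body domination of [NPTV]. Fourier support arguments related to Lemma 3.4 appear in [DZ3] and [Do]. Proposition 4.4 adapts to the line the construction of Aptekarev, Denisov and Tulyakov for Steklov's problem [ADT], using a de Branges kernel [dB]. Section 5 is a form of the local principle [GK].

The Comparison Lemma is proved in Section 2. The two parts of Theorem 1.9 occupy Sections 3 and 4, and Section 5 contains the proof of Theorem 1.11.

**Remark on Notation 1.13.** Matrices carry the Hilbert–Schmidt norm, $\sigma_3=\operatorname{diag}(1,-1)$, and $\langle s\rangle=(1+s^2)^{1/2}$. We write $\operatorname{av}_I$ for the mean over an interval $I$, and $\mathsf M$ for the uncentered maximal operator. The spectrum of a function is the support of its Fourier transform, with $e^{i\Lambda s}$ having spectrum $\{\Lambda\}$. In Sections 2–4, positive constants $c$ and those implicit in $\asymp$ may depend on $p$, $d$ and $c_0$, but never on $\lambda$, $\rho$ or the coefficients of $\theta$.

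## 2. Proof of the Comparison Lemma

**Step 1 (identities).** Fix $\xi$. Write $h=h_\xi$, $w=1-|b|^2$ and $\mu=(\mu_1,\mu_2)=\xi m_\pm(v^\pm)^{-1}$. Then
$$\xi m_+=(X,\mu_2),\quad\xi m_-=(\mu_1,Y),\qquad X=\mu_1-\bar b\mu_2,\quad Y=\mu_2-b\mu_1.\tag{2.1}$$
Thus $X,\mu_2\in\mathcal H_+^\infty$ and $Y,\mu_1\in\mathcal H_-^\infty$. On $\mathbb R$ we have $h=X\bar\mu_1+\mu_2\bar Y$. Eliminating either $X,Y$ or $\mu$ gives
$$h=|\mu|^2-2\bar b\,\bar\mu_1\mu_2,\qquad wh=|X|^2+|Y|^2+2b\,X\bar Y.\tag{2.2}$$
In particular, $\big|h-|\mu|^2\big|\le|b||\mu|^2$ and $\operatorname{Re}h=w|\mu_1|^2+|Y|^2=w|\mu_2|^2+|X|^2$. Hence, on $\mathbb R$,
$$|\arg h|\le\arcsin|b|,\qquad\tfrac14\varepsilon|\xi m_\pm|^2\le\varepsilon|\mu|^2\le\operatorname{Re}h,\qquad|X\bar Y|\le\operatorname{Re}h.\tag{2.3}$$
As $h$ is the Poisson integral of its boundary values, $\operatorname{Re}h>0$ and $|\arg h|\le\pi\alpha$ in $\mathbb C_+$.

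Since $v^*=\sigma_3v\sigma_3$, the function $m(z)\sigma_3m(\bar z)^*$ has no jump, and so it equals $\sigma_3$. Therefore
$$m(z)^{-1}=\sigma_3m(\bar z)^*\sigma_3.\tag{2.4}$$
It follows that $m(z)m(\bar z)^*=m\sigma_3m^{-1}\sigma_3$ has determinant 1 and equal diagonal entries. For $z\in\mathbb C_+$, write this matrix as $G+iG'$ with $G,G'$ Hermitian. Then $\xi G\xi^*=\operatorname{Re}h_\xi$, so $G>0$. Diagonalizing $G^{-1/2}G'G^{-1/2}$ shows that $\det G\le|\det(G+iG')|=1$. As $G$ also has equal diagonal entries,
$$\sigma_3G\sigma_3=(\det G)\,G^{-1}\le G^{-1}.\tag{2.5}$$

**Step 2 (functions with values in a sector).** For an interval $I$, let $\zeta_I$ be the point at height $|I|$ above its center. We claim that, with absolute constants,
$$\operatorname{Re}h(z+iy')\le c\,(y/y')^{2\alpha}\operatorname{Re}h(z+iy),\qquad0<y'\le y,\tag{2.6}$$
$$\big|\{s\in I:\operatorname{Re}h(s)>c\,u^{2\alpha}\operatorname{Re}h(\zeta_I)\}\big|\le c|I|/u,\qquad u\ge1.\tag{2.7}$$

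Put $a=2\alpha\in(0,1)$ and $g=h^{1/a}$, so that $\operatorname{Re}g\ge0$. For $0\le\phi\le\pi/2$, concavity gives
$$\cos a\phi\ge1-a+a\cos\phi\ge\max(1-a,\cos^a\phi).$$
In the other direction, $\cos a\phi\le\cos^a\phi+\frac\pi2(1-a)$. Consequently
$$\operatorname{Re}h\asymp(1-a)|g|^a+(\operatorname{Re}g)^a.\tag{2.8}$$
By the Schwarz–Pick inequality $|g'(\zeta)|\le\operatorname{Re}g(\zeta)/\operatorname{Im}\zeta$, both $|g|$ and $\operatorname{Re}g$ increase by at most a factor $y/y'$ from $z+iy$ to $z+iy'$. This proves (2.6).

A bounded nonnegative harmonic function $U$ satisfies $\operatorname{av}_IU\le cU(\zeta_I)$. Apply this to $\operatorname{Re}g$ and to $\operatorname{Re}\frac g{g+u|g(\zeta_I)|}$. The latter is at most $1/u$ at $\zeta_I$, and at least $1/2$ wherever $|g|\ge u|g(\zeta_I)|$. So, outside a subset of $I$ of measure at most $c|I|/u$, we have $\operatorname{Re}g\le u\operatorname{Re}g(\zeta_I)$ and $|g|\le u|g(\zeta_I)|$. Now (2.8) gives (2.7).

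**Step 3 (domination).** A family of intervals is called sparse if its members $I$ contain pairwise disjoint sets of measure at least $c|I|$. We use the following case of [NPTV, Theorem 3.4 and §2.1]. For each compactly supported $f\in L^1(\mathbb R;\mathbb C^2)$ there are three sparse families, each contained in a dyadic lattice, such that for a.e. $z$ the Hilbert transform of $f$ at $z$ has the form
$$c\sum_{I\ni z}\operatorname{av}_I(\phi_{I,z}f).$$
Here the sum runs over the three families, the $\phi_{I,z}$ are scalar functions bounded by 1, and the constants are absolute.

Take $\Psi=m$ in Proposition 1.3(b) and $f=Fm_+^{-1}$, with $F$ bounded and compactly supported. Inserting $G_I^{1/2}G_I^{-1/2}$, where $G_I=G(\zeta_I)$, we find
$$|SF(z)|\le|F(z)|+c\sum_{I\ni z}\operatorname{av}_I\big(|F|\,|m_+^{-1}G_I^{1/2}|\big)\,|G_I^{-1/2}m_+(z)|.$$
Use (2.4), then (2.3) for the rows $\xi$ of $G_I^{1/2}\sigma_3$, and then (2.5). This gives
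$$\varepsilon\operatorname{av}_I|m_+^{-1}G_I^{1/2}|^2=\varepsilon\operatorname{av}_I|G_I^{1/2}\sigma_3m_-|^2\le c\operatorname{tr}\big(G_I^{1/2}\sigma_3G_I\sigma_3G_I^{1/2}\big)\le c.$$
With $F_I=(\operatorname{av}_I|F|^2)^{1/2}$ and $a_I=\varepsilon^{1/2}|G_I^{-1/2}m_+|$, we therefore have
$$|SF|\le|F|+\frac c\varepsilon\sum_IF_I\,a_I\,1_I.\tag{2.9}$$

Each row $\xi$ of $G_I^{-1/2}$ satisfies $\operatorname{Re}h_\xi(\zeta_I)=1$. By (1.7) and Harnack's inequality, $a_I\le c_1N^\alpha$ on $I$. If $c_1$ is large enough, (2.3) and (2.7) also show that
$$E_I(u)=\{z\in I:a_I(z)>c_1u^\alpha\}$$
has measure at most $c|I|/u$. On $I$ we have
$$a_I\le c_1+c_1\alpha\int_1^N1_{E_I(u)}\,u^{\alpha}\frac{du}u.\tag{2.10}$$

**Step 4 (summation).** Consider one of the three families. For $g\ge0$, sparseness gives
$$\sum_IF_I|I|\operatorname{av}_Ig\le c\int(\mathsf M|F|^2)^{1/2}\,\mathsf Mg.$$
Since $p>2$, duality yields $\|\sum F_I1_I\|_p\le c\|F\|_p$. The intervals containing a given point are nested, so
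$$\int\Big(\sum_IF_I1_{E_I(u)}\Big)^p\le p\sum_IF_I|E_I(u)|\Big(\sum_{J\supseteq I}F_J\Big)^{p-1}\le\frac cu\int\Big(\sum_IF_I1_I\Big)^p\le\frac cu\|F\|_p^p.$$
Insert (2.10) into (2.9) and apply Minkowski's inequality to get
$$\|SF\|_p\le\frac c\varepsilon\Big(1+\int_1^Nu^{\alpha-1/p}\frac{du}u\Big)\|F\|_p.$$
The integral is bounded below because $N\ge2$. Proposition 1.3(b) finishes the proof. $\square$

## 3. Proof of Theorem 1.9(a)

Convergence of $r$ in $H^1$ implies norm convergence of $C_v$, and a uniform bound on the inverses passes to the limit. We may therefore assume that $r\in C_c^\infty$, and it suffices to verify (1.7) for $b=re^{i\theta}$.

Fix $z\in\mathbb R$ and $\xi$ with $|\xi|=1$, and keep the notation of Section 2. Put
$$K(y)=y\max_{|s-z|\le y}|\theta'(s)|.$$
Then $K(y)/y$ is nondecreasing, and $K(2y)\le cK(y)$. Define $\ell$ by $K(\ell)=1$, with $\ell=\infty$ if $\theta$ is constant. Set
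$$y_0=\min(\lambda^{-2},\ell),\qquad y_1=\min(\lambda^2,\ell\lambda^2/\varepsilon),\qquad\text{so that}\quad1\le y_1/y_0\le N.\tag{3.1}$$
We will prove that
$$\varepsilon|\xi m_+(z)|^2\le c\operatorname{Re}h(z+iy),\qquad0<y\le y_0,\tag{3.2}$$
$$\operatorname{Re}h(z+iy)\asymp1,\qquad y\ge y_1.\tag{3.3}$$
These two statements imply (1.7). For $y\le y_0$ this is clear. For $y\ge y_0$, put $y'=\min(y,y_1)$ and use (2.6):
$$\varepsilon|\xi m_+(z)|^2\le c\operatorname{Re}h(z+iy_0)\le cN^{2\alpha}\operatorname{Re}h(z+iy')\le cN^{2\alpha}\operatorname{Re}h(z+iy).$$

**Step 1 (small scales).** Let $y\le y_0$. Translate and dilate so that $z=0$ and $y=1$. By the definition of $y_0$, we then have $|b(s)-b(x)|\le c|s-x|^{1/2}$ on $[-2,2]$.

Fix $x\in[-1,1]$. By (2.1), $\mu_2\in\mathcal H_+^\infty$ and $\mu_2-(b-b(x))\mu_1\in\mathcal H_-^\infty$. Cauchy's formula gives
$$\mu_2(x)-\mu_2(i)=\int(b(s)-b(x))\,\mu_1(s)\Big(\frac1{s-x}-\frac1{s-i}\Big)\frac{ds}{2\pi i},$$
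and there is a corresponding formula for $\mu_1(x)-\mu_1(-i)$. With $Q^2=\int|\mu|^2\langle s\rangle^{-2}ds$, these imply
$$|\mu(x)|\le cQ+c\int_{|s-x|\le1}|s-x|^{-1/2}|\mu(s)|\,ds,\qquad|x|\le1.$$
Iterating once, we obtain
$$|\mu(0)|\le cQ+c\int_{-2}^2|\mu(s)|\log\frac4{|s|}\,ds\le cQ.$$
By (2.3), $\varepsilon Q^2\le\pi\operatorname{Re}h(i)$. This proves (3.2).

**Step 2 (plane waves).** The function
$$\psi_0(s)=\frac{\sin^2(s/8)}{s^2}+\frac{\cos^2(s/8)}{(s-4\pi)^2}\asymp\langle s\rangle^{-2}$$
has spectrum in $[-\frac14,\frac14]$. Let $\psi$ be the multiple of $\psi_0^3$ with integral 1.

**Lemma 3.4.** *Suppose that $|b(s)-b(0)e^{i\Lambda s}|\le\eta\varepsilon\langle s\rangle^2$ on $\mathbb R$, where $\Lambda$ is real, $|\Lambda|\ge1$ and $\eta\le1$. Then*
$$\Big|\int\psi\operatorname{Im}h\Big|\le c\eta\operatorname{Re}h(i).$$

*Proof.* If $f\in\mathcal H_+^\infty$ and $j=2,3$, then $e^{i|\Lambda|s}f\psi_0^j\in\mathcal H^1_+$, so
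$$\int e^{i|\Lambda|s}f\psi_0^j=0.\tag{3.5}$$
For $\Lambda\le-1$, use the first identity in (2.2), and (3.5) with $f=\bar\mu_1\mu_2$:
$$\Big|\int\psi\operatorname{Im}h\Big|\le\eta\varepsilon\int|\mu|^2\langle s\rangle^2\psi\le c\eta\operatorname{Re}h(i).$$

For $\Lambda\ge1$, use the second identity in (2.2), and $f=X\bar Y$. Put $w_0=w(0)$. We have $w,w_0\ge\varepsilon$ and $|w-w_0|\le2\eta\varepsilon\langle s\rangle^2$. Taking real parts and using (2.3) and (3.5), we get
$$\int(|X|^2+|Y|^2)\psi_0^2\le\int\big(w+2\eta\varepsilon\langle s\rangle^2\big)\psi_0^2\operatorname{Re}h\le cw_0\operatorname{Re}h(i).$$
Taking imaginary parts gives $w_0\operatorname{Im}h=2\operatorname{Im}\big(\frac{w_0}wbX\bar Y\big)$, and
$$\Big|\frac{w_0}wb-b(0)e^{i\Lambda s}\Big|\le3\eta\langle s\rangle^2.$$
A second application of (3.5) yields
$$w_0\Big|\int\psi\operatorname{Im}h\Big|\le3\eta\int(|X|^2+|Y|^2)\langle s\rangle^2\psi\le c\eta w_0\operatorname{Re}h(i).\qquad\square$$

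**Step 3 (averaging).** Because $\arg h$ is bounded, we need Lemma 3.4 only at most points. This is why the stationary points of $\theta$ require no separate analysis.

**Lemma 3.6.** *There is $a=a(d)>0$ such that if $y\le\lambda^2$ and $\kappa=\varepsilon K(y)/\lambda^2\ge1$, then*
$$|\arg h(\zeta)|\le c\kappa^{-a}\qquad\text{for }|\zeta-z-iy|\le y/2.$$

*Proof.* Translate and dilate so that $z=0$ and $y=1$. Then
$$\|r'\|_2\le\lambda^2,\qquad K:=\max_{[-1,1]}|\theta'|=\kappa\lambda^2/\varepsilon.$$
Put $\eta=\kappa^{-1/(d+3)}$ and $\tau=1/(\eta K)\le\eta$. We may assume that $\eta$ is small, since otherwise the conclusion is trivial. Call $s\in\mathbb R$ good if
$$|s|\le1/\eta,\qquad|\theta'(s)|\ge\eta K,\qquad\mathsf Mr'(s)\le\lambda^2/\eta.$$
By Remez's inequality, for each $L\ge1$ the second condition fails on a subset of $[-L,L]$ of measure at most $cL\eta^{1/d}$. The third fails on a set of measure at most $c\eta^2$. So the points that are not good have measure at most $c\eta^{1/d}$ with respect to $\langle s\rangle^{-2}ds$.

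Let $s$ be good and put $\Lambda=\tau\theta'(s)$, so that $|\Lambda|\ge1$. On $[-2/\eta,2/\eta]$ we have $|\theta''|\le cK\eta^{-d}$. Hence
$$|b(s+\tau t)-b(s)e^{i\Lambda t}|\le\frac{\lambda^2}\eta\tau|t|+cK\eta^{-d}\tau^2t^2\le c\eta\varepsilon\langle t\rangle^2.$$
The first inequality follows from Taylor's formula if $\tau|t|\le1$, and is trivial otherwise. Define
$$H(\zeta)=\int h(\zeta+\tau t)\psi(t)\,dt.$$
This is a bounded analytic function with positive real part. After a change of variables, Lemma 3.4 gives $|\operatorname{Im}H(s)|\le c\eta|h(s+i\tau)|$ at every good point.

The analytic function $g=(h(\cdot+i\tau)/H)^{1/4}$ satisfies $|\arg g|\le\pi/4$. So at good points
$$|\arg H|\le\frac\pi2\Big(\frac{|\operatorname{Im}H|}{|H|}\Big)^{1/4}\le c\eta^{1/4}\operatorname{Re}g.$$
Elsewhere $|\arg H|\le\pi/2$. Taking Poisson integrals, we obtain
$$|\arg H(\zeta)|\le c\eta^{1/d}+c\eta^{1/4}|g(\zeta)|,\qquad|\zeta-i|\le1/2.$$
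For these $\zeta$ and real $t$, the inequalities of Schwarz–Pick and Harnack give $|h(\zeta+t)-h(\zeta)|\le c|t|\langle t\rangle^2|h(\zeta)|$. Thus $H(\zeta)/h(\zeta)=1+O(\tau)$, and likewise $h(\zeta+i\tau)/h(\zeta)=1+O(\tau)$. It follows that $|g(\zeta)|\le c$ and $|\arg h(\zeta)|\le c(\eta^{1/d}+\eta^{1/4})$. $\square$

**Step 4 (large scales).** Since $h=1+O(1/\zeta)$ at infinity,
$$\log h(\zeta)=\frac1\pi\int\frac{\arg h(s)}{s-\zeta}\,ds.$$
By (2.3), $|\arg h|\le\frac\pi2|r|$ on $\mathbb R$. The Cauchy–Schwarz inequality gives
$$|\log h(z+iy)|\le\frac\lambda2\sqrt{\pi/y}<1,\qquad y\ge\lambda^2.\tag{3.7}$$
This proves (3.3) if $y_1=\lambda^2$.

Otherwise, let $y_1\le y\le\lambda^2$. Then $K(y)\ge y/\ell$, so Lemma 3.6 applies with $\kappa\ge y/y_1$. Together with the interior gradient estimate for the harmonic function $\arg h$, it gives
$$|\arg h(z+iy)|+y\,|(\log h)'(z+iy)|\le c(y/y_1)^{-a}.$$
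Integrating from $y$ to $\lambda^2$ and using (3.7), we find that $|h(z+iy)|\asymp1$ for all $y\ge y_1$. Also $|\arg h(z+iy)|\le1$ once $y\ge cy_1$. So (3.3) holds for $y\ge cy_1$, and Harnack's inequality extends it to $y\ge y_1$. This completes the proof of (a). $\square$

## 4. Proof of Theorem 1.9(b)

The least $H^1$ norm among the dilates of $r$ is $(2\|r\|_2\|r'\|_2)^{1/2}$, and dilation preserves linear phases. It is therefore enough to find examples with
$$\|r\|_\infty\le\rho,\qquad2\|r\|_2\|r'\|_2\le\lambda^2.\tag{4.1}$$
Fix a small $\varepsilon_p>0$. Steps 1–3 treat the cases $\varepsilon\ge\varepsilon_p$ and $\lambda^{-2}\le\varepsilon<\varepsilon_p$, with $x=0$. Steps 4–7 treat $\varepsilon\le\lambda^{-2}$. Fix also a smooth function $\sigma:\mathbb R\to[0,1]$ which vanishes on $[-3,3]$ and equals 1 outside $[-4,4]$.

**Step 1 (a solvable family).** For $0<\delta<1$ let
$$h(z)=\Big(\frac{1-iz}{\delta-iz}\Big)^{2\alpha},\qquad\nu_0=\frac{1-\rho^2}{\operatorname{Re}h},\qquad\nu_1=\operatorname{Re}\frac1h.$$
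Since $|\arg h|\le\pi\alpha$ on $\mathbb R$, we have $\varepsilon\le\nu_0/\nu_1\le1$ there. Let $\nu$ be either $\nu_1$ or $\nu_0^{1-\sigma}\nu_1^\sigma$, and put
$$\varphi=\exp(-C^+\log\nu),\qquad k=1+2C^+(\nu-1),\qquad b=\frac\varphi{\bar\varphi}(1-\nu\bar h).$$
Then $\varphi^{\pm1},k\in\mathcal H_+^\infty$ and $|\varphi|^{-2}=\operatorname{Re}k=\nu$. The expression
$$|b|^2=1-2\nu\operatorname{Re}h+\nu^2|h|^2$$
is convex in $\nu$, and is at most $\rho^2$ at both $\nu_0$ and $\nu_1$. Hence $\|b\|_\infty\le\rho$.

On $\mathbb R$ we have $\arg h=2\alpha\phi$, where $\phi=\arctan(s/\delta)-\arctan s$. With $\Gamma=((s^2+\delta^2)(s^2+1))^{1/2}$,
$$\cos\phi=\frac{\delta+s^2}\Gamma,\qquad|\phi'|\le\frac{\delta+s^2}{\Gamma^2},\qquad\Big|\frac{h'}h\Big|\le\frac1\Gamma,$$
and so $|\nu_j'/\nu_j|\le2/\Gamma$ for $j=0,1$. For $|s|\ge4$ we have $|b|=|\sin\arg h|\le1/|s|$, which gives $\|b\|_2\le c$. Since $\nu|h|\le1$,
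$$\|b'\|_2\le c\big(\|\nu'/\nu\|_2+\|h'/h\|_2\big).$$
This is at most $c\delta^{-1/2}$ for the first choice of $\nu$, and at most $c\delta^{-1/2}+c\log(1/\varepsilon)$ for the second. We use the second choice only when $1/\varepsilon\le\lambda^2$. Take $\delta=c_2\lambda^{-4}$, with $c_2$ and then $\lambda_0$ sufficiently large. Then $r=b$ satisfies (4.1).

Set
$$\Psi_\pm=\begin{pmatrix}\bar\varphi&\varphi\\-\bar\varphi\bar k&\varphi k\end{pmatrix}v^\pm.$$
Multiplying out,
$$\Psi_+=\begin{pmatrix}h/\varphi&\varphi\\(hk-2)/\varphi&\varphi k\end{pmatrix},\qquad\Psi_-=\sigma_3\overline{\Psi_+}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\det\Psi_\pm=2.$$
So Proposition 1.3(b) applies. The $(1,2)$ entry of $\Psi_+(s)^{-1}\Psi_+(z)$ is $\frac12\varphi(s)\varphi(z)(k(s)-k(z))$. Therefore $R_p(b)\ge c\|\mathcal K\|_{L^p\to L^p}$, where $\mathcal K$ has kernel
$$\mathcal K(z,s)=\frac1{\sqrt{\nu(z)\nu(s)}}\,\frac{k(s)-k(z)}{s-z}.\tag{4.2}$$

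**Step 2 (the case $\varepsilon\ge\varepsilon_p$).** If $\alpha\le1/(2p)$, then $\Phi_p\le c$ and Proposition 1.3(a) suffices. Otherwise take $\nu=\nu_1$, so that $k=1/h$. On $J=[L\delta,1/L]$ we have
$$k'(s)=2\alpha e^{-i\pi\alpha}s^{2\alpha-1}(1+O(1/L)),\qquad\nu(s)\le cs^{2\alpha}.$$
Fix a large absolute constant $L$. Then
$$\operatorname{Re}\big(e^{i\pi\alpha}\mathcal K(z,s)\big)\ge cz^{-\alpha}s^{\alpha-1},\qquad z<s,\quad z,s\in J.\tag{4.3}$$

Put $\beta=\alpha-1/p$, $Q=1/(L^2\delta)$ and $T=\min(\frac12\log Q,1/|\beta|)$. For $\lambda_0$ large, $Q\ge2$. Choose subintervals $J_1,J_2$ of $J$, each of logarithmic length $T$, with $J_1$ to the left of $J_2$. Take them adjacent if $\beta\le0$, and at opposite ends of $J$ if $\beta>0$. Testing (4.3) against $z^{-1/p'}1_{J_1}(z)$ and $s^{-1/p}1_{J_2}(s)$ gives
$$R_p(b)\ge\frac cT\int_{J_1}\!\int_{J_2}\Big(\frac sz\Big)^\beta\frac{ds}s\frac{dz}z\ge cT\max(1,Q^\beta)\ge c\int_1^Qu^\beta\frac{du}u.$$
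In this case $Q\asymp N$ and $\varepsilon\asymp1$, so the right side is comparable to $\Phi_p(N,\rho)$.

**Step 3 (the case $\lambda^{-2}\le\varepsilon<\varepsilon_p$).** If $\varepsilon_p$ is small, then $\alpha\ge1/3$ and $\alpha-1/p\ge c$. Thus $\Phi_p(N,\rho)\asymp\varepsilon^{-1}\delta^{1/p-\alpha}$. Take $\nu=\nu_0^{1-\sigma}\nu_1^\sigma$. On $[-3,3]$,
$$\nu\le\frac{\sqrt{1-\rho^2}}{|h|}\le c\sqrt\varepsilon\,(|s|+\delta)^{2\alpha},\qquad|\nu'|\le c\sqrt\varepsilon\,(|s|+\delta)^{2\alpha-1}.$$
Hence $\|\nu\|_{H^1(-3,3)}\le c\sqrt\varepsilon$, and $C^+(\nu1_{[-3,3]})=O(\sqrt\varepsilon)$ on $[-2,2]$. For $0\le z\le\delta$ and $1\le s\le2$ it follows that
$$i(k(s)-k(z))=\frac{s-z}\pi\int_{|t|>3}\frac{\nu(t)\,dt}{(t-s)(t-z)}+O(\sqrt\varepsilon).$$
The integral is bounded below, since $\nu\ge c$ for $|t|\ge4$. For the same $z,s$ we have $\nu(z)\le c\varepsilon\delta^{2\alpha}$ and $\nu(s)\le c\varepsilon$. So, for $\varepsilon_p$ small, $\operatorname{Re}(i\mathcal K)\ge c\varepsilon^{-1}\delta^{-\alpha}$ on $[0,\delta]\times[1,2]$. Applying $\mathcal K$ to $1_{[1,2]}$ gives $R_p(b)\ge c\varepsilon^{-1}\delta^{1/p-\alpha}$, as required.

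The remaining case uses a large linear phase.

**Proposition 4.4.** *There is an absolute constant $c_3$ with the following property. For all sufficiently small $\tau>0$ and all $n\in[\tau^{-1},\tau^{-2}]$, there is $r\in H^1$ with*
$$\|r\|_\infty\le1-\tau/c_3,\qquad2\|r\|_2\|r'\|_2\le c_3\tau n,\qquad R_p(re^{2inz})\ge c\,\tau^{-1}n^{1/2-1/p}.$$

If $\varepsilon\le\lambda^{-2}$, apply this with $\tau=c_3\varepsilon$ and $n=\lambda^2/(c_3\tau)\asymp N$. The hypotheses hold when $\lambda_0$ is large, and (4.1) is satisfied. Since $\Phi_p(N,\rho)\le c\varepsilon^{-1}N^{1/2-1/p}$, part (b) follows. It remains to prove the proposition.

**Step 4 (two band-limited functions).** From here on, $\delta,k,\varphi$ denote new objects. Let $\gamma=1/20$ and $\delta=L/n$, where $L$ is a large constant to be chosen, and put $\Delta(s)=\min(1,|s|+\delta)$. Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Define
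$$\mathcal L(z)=\log(\delta-iz)-(\delta-iz)^\gamma,\qquad k_0=\exp\big(2iC^+(\chi\operatorname{Im}\mathcal L)\big).$$
Then $\arg k_0=\chi\operatorname{Im}\mathcal L$, so $k_0>0$ for $|s|\ge1$. Uniformly for small $\delta$,
$$|k_0|\asymp\Delta,\qquad|(\log k_0)^{(j)}|\le c(j)\Delta^{-j}\langle s\rangle^{-1}\ \ (j\ge1),\qquad\cos\arg k_0\ge c\Big(\Delta^\gamma+\frac\delta\Delta\Big).\tag{4.5}$$

To see this, note that $\log k_0-\mathcal L$ has bounded imaginary part in the upper half of the disc $|z|<1/2$. It is real on the diameter and bounded at $i/4$. By reflection, it is bounded with all its derivatives on $[-\frac14,\frac14]$. This gives the first two assertions on that interval. Elsewhere they follow because $\chi\operatorname{Im}\mathcal L$ is bounded, supported in $[-1,1]$, and uniformly smooth away from 0. The third assertion follows from
$$|\operatorname{Im}\mathcal L(s)|\le\Big(1-\frac{2\gamma}\pi|\delta-is|^\gamma\Big)\arctan\frac{|s|}\delta,\qquad|s|\le1.$$

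Next put
$$W_0=\tau+(1-\tau)\sigma^2,\qquad\omega_0=\frac{\operatorname{Re}(1/k_0)}{W_0}.$$
We have $|(1/W_0)^{(j)}|\le c(j)\tau^{-1-j/2}$ and $\tau^{-1}\le n$. Hence
$$|\omega_0^{(j)}|\le c(j)\,\tau^{-1}(\Delta^{-1-j}+n^{j/2})\langle s\rangle^{-1},\qquad j\ge1.$$
Fix a real Schwartz function $\psi_1$ with integral 1, vanishing higher moments and spectrum in $[-1,1]$. Let $k$ and $\omega$ be the convolutions of $k_0$ and $\omega_0$ with $n\psi_1(n\,\cdot)$. A translation by $t$ changes $\Delta$ and $\langle s\rangle$ by a factor of at most $c(1+n|t|)$. Taylor's formula of order $2q+1$ therefore gives, for $j=0,1$ and every integer $q\ge1$,
$$\begin{aligned}|(k-k_0)^{(j)}|&\le c(q)\,\Delta^{1-j}(n\Delta)^{-q}\langle s\rangle^{-1},\\|(\omega-\omega_0)^{(j)}|&\le c(q)\,\tau^{-1}\Delta^{-1-j}(n\Delta)^{-q}\langle s\rangle^{-1}.\end{aligned}\tag{4.6}$$

The constants so far are independent of $L$. By (4.5), $\operatorname{Re}k_0\ge c\delta$ everywhere, $\omega_0\ge c\tau^{-1}\delta\Delta^{-2}$ on $[-3,3]$, and $\omega_0\ge c$ elsewhere. Fix $L$ large and then take $\tau$ small. Then (4.6) implies
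$$|k|\asymp\Delta,\qquad\operatorname{Re}k\asymp\operatorname{Re}k_0,\qquad\omega\asymp\omega_0.\tag{4.7}$$
In particular, $k^{\pm1}\in\mathcal H_+^\infty$, and $k$ has spectrum in $[0,n]$.

Let $\varphi$ be the outer function with $|\varphi|^2=\omega$ and $\varphi(0)>0$. Since $e^{ins}\bar\varphi=e^{ins}\omega/\varphi\in\mathcal H_+^\infty$, it too has spectrum in $[0,n]$. We have $|\omega'/\omega|\le c\Delta^{-1-\gamma}$ on $[-3,3]$, and $|\omega'/\omega|\le c\tau^{-1/2}\langle s\rangle^{-1}$ elsewhere. Hence
$$\|\varphi'/\varphi\|_2\le cn^{1/2+\gamma}.\tag{4.8}$$

**Step 5 (the reflection coefficient).** On $\mathbb R$ define
$$U=e^{-ins}\varphi,\quad A=\operatorname{Re}U,\quad B=-\operatorname{Im}(Uk),\quad D=A-\frac{iB}k,\quad W=\frac{\operatorname{Re}(1/k)}{|D|^2}.$$
The real functions $A,B$ have spectrum in $[-n,n]$. Moreover,
$$D=U(1+\Sigma),\qquad\Sigma=e^{2ins}\,\frac{\bar\varphi}\varphi\,\frac{k-\bar k}{2k}\in\mathcal H_+^\infty.$$
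By (4.5) and (4.7), $|\Sigma|=|\sin\arg k|\le1-c\Delta^{2\gamma}$. Thus $1/D\in e^{ins}\mathcal H_+^\infty$.

Write $W=V|1+\Sigma|^{-2}$, where $V=\operatorname{Re}(1/k)/\omega\asymp W_0$. Then $W\ge c\tau$ everywhere. On $[-1,1]$ we have $|V'/V|\le c\Delta^{-1-\gamma}$ and $|\Sigma'|\le c(n+|\varphi'/\varphi|)$, so there
$$W\le c\tau\Delta^{-4\gamma},\qquad|W'|\le c\tau\Delta^{-6\gamma}(n+|\varphi'/\varphi|).$$
For $|s|\ge1$, (4.6) shows that $V-W_0$ and $\operatorname{Im}k$, with their first derivatives, are $O(n^{-q}\langle s\rangle^{-1})$ for every $q$. Combining these bounds with (4.8), and using $14\gamma<1$, we obtain
$$\|W-W_0\|_2\le c\tau,\qquad\|(W-W_0)'\|_2\le c\tau n.$$

Let $\mathcal F=1+2C^+(W-1)$, so that $\operatorname{Re}\mathcal F=W$. Since $\|W_0-1\|_{H^1}\le c$,
$$\|\mathcal F-1\|_2\le c,\qquad\|\mathcal F'\|_2\le c\tau n,\qquad\|\mathcal F\|_\infty\le c(1+\tau\sqrt n)\le c.$$
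Define $r$ by
$$\bar r=\frac{1-\mathcal F}{1+\mathcal F}\in\mathcal H_+^\infty.$$
Then $1-|r|^2=4W/|1+\mathcal F|^2\ge c\tau$, $\|r\|_2\le c$ and $\|r'\|_2\le c\tau n$. These give the first two assertions of Proposition 4.4.

**Step 6 (a truncated Toeplitz operator).** Let $\Pi$ be the Fourier projection onto $[-n,n]$. For bounded $g$, let $[g]$ be the operator $f\mapsto\Pi(gf)$ on $\Pi L^p$. The map $g\mapsto[g]$ is multiplicative on $\mathcal H_+^\infty$ and on $\mathcal H_-^\infty$.

Put $b=re^{2ins}$. Since $\bar r\in\mathcal H_+^\infty$, comparison of spectra shows that $e^{-ins}T_be^{ins}$ acts on $\Pi L^p$ as $1-[r][\bar r]$. Also,
$$[1+\bar{\mathcal F}]\,(1-[r][\bar r])\,[1+\mathcal F]=[1+\bar{\mathcal F}][1+\mathcal F]-[1-\bar{\mathcal F}][1-\mathcal F]=4[W].$$
The two outer factors on the left have inverses of norm at most $c$, because $|1+\mathcal F|\ge1$ in $\mathbb C_+$. Proposition 1.3(a) gives
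$$\|f\|_p\le cR_p(b)\,\|\Pi(Wf)\|_p,\qquad f\in\Pi L^p.\tag{4.9}$$

Let $\mathcal B$ be the operator with kernel
$$\mathcal B(z,s)=\frac{B(z)A(s)-A(z)B(s)}{\pi(z-s)}.$$
For each real $s$, the Paley–Wiener theorem shows that $\mathcal B(\cdot,s)\in\Pi L^p$. The definitions give $WA=\operatorname{Re}\frac1{kD}$ and $WB=\operatorname{Im}\frac1D$. Hence, with $E_s(z)=(A(s)-iB(s)/k(z))/D(z)$,
$$W(z)\mathcal B(z,s)-\frac{\sin n(z-s)}{\pi(z-s)}=\operatorname{Im}\frac{E_s(z)-e^{in(z-s)}}{\pi(z-s)}.$$
The numerator on the right is smooth, lies in $e^{inz}\mathcal H_+^\infty$, and vanishes at $z=s$. So the quotient lies in $e^{inz}\mathcal H^2_+$, and $\Pi$ annihilates both it and its conjugate. Therefore $\Pi(W\mathcal Bg)=\Pi g$ for bounded $g$ of compact support. By (4.9),
$$\|\mathcal Bg\|_p\le cR_p(b)\|g\|_p.\tag{4.10}$$

**Step 7 (testing).** By (4.5) and (4.7), $A(0)\asymp\|A\|_\infty\asymp(n/\tau)^{1/2}$. Bernstein's inequality then gives an interval $[0,c/n]$ on which $A\ge c(n/\tau)^{1/2}$. On the same interval, $|B|\le|\varphi k|\le c(n\tau)^{-1/2}$.

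On $[1,2]$ we have $|A|\le c\tau^{-1/2}$ and $B=|\varphi k|\sin(ns-\vartheta)$, where $|\varphi k|\asymp\tau^{-1/2}$ and $\vartheta=\arg(\varphi k)$. By (4.8), $\int_1^2|\vartheta'|\le cn^{1/2+\gamma}$. An integration by parts gives
$$\int_1^2\sin^2(ns-\vartheta)\,ds=\tfrac12+O(n^{\gamma-1/2}),$$
and so $\int_1^2|B|\ge c\tau^{-1/2}$.

Take $g=1_{[1,2]}\operatorname{sgn}B$. The preceding bounds give $\mathcal Bg\ge c\tau^{-1}n^{1/2}$ on $[0,c/n]$. Now (4.10) yields $R_p(b)\ge c\tau^{-1}n^{1/2-1/p}$. This proves Proposition 4.4, and with it Theorem 1.9. $\square$

## 5. Proof of Theorem 1.11

We may assume that $p>2$ and $\|r\|_\infty\le\rho<1$. Let $\mathcal A$ be the Banach algebra of families of operators on $L^2\cap L^p$, indexed by $\theta$, which are uniformly bounded in both the $L^2$ and the $L^p$ operator norm. Let $\mathcal J_0$ be the ideal of families that are also uniformly bounded from $L^2$ to $L^p$ and from $L^p$ to $L^2$. Write $\equiv$ for equality modulo the closure $\mathcal J$ of $\mathcal J_0$. Put
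$$T=T_{re^{i\theta}},\qquad Z=P_+e^{i\theta}P_-e^{-i\theta}.$$

**Step 1 (constant coefficients).** We claim that $1-aZ$ is invertible in $\mathcal A$ for $0\le a\le\rho^2$. Let $b_L=\sqrt a\,\chi(\cdot/L)e^{i\theta}$, with $\chi$ as in Section 4. By Theorem 1.9(a) and dilation invariance, the operators $T_{b_L}^{-1}$ are bounded on $L^p$ uniformly in $L$ and $\theta$. They are also uniformly bounded on $L^2$. The two inverses agree on $L^2\cap L^p$, by the formulas in the proof of Proposition 1.3.

As $L\to\infty$, the operators $T_{b_L}$ and their adjoints converge strongly to $1-aZ$ and its adjoint. Both limits are therefore bounded below, so $1-aZ$ is invertible. Its inverse is the strong limit of $T_{b_L}^{-1}$ in each space. This proves the claim.

**Step 2 (localization).** For $r_0\in C_c^\infty$, the kernel of the commutator $r_0P_+-P_+r_0$ is $O(\langle z\rangle^{-1}\langle s\rangle^{-1})$. So this commutator lies in $\mathcal J_0$. The theorem of [CRW] states that
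$$\|fP_+-P_+f\|_{L^q\to L^q}\le c(q)\|f\|_{\rm BMO},\qquad1<q<\infty.$$
Hence $r$ and $\bar r$ commute with $P_\pm$ modulo $\mathcal J$. By polynomial approximation, so does every continuous function of $|r|^2$. In particular, $T\equiv1-|r|^2Z$.

Choose a finite continuous partition of unity $\{f_j\}$ on $[0,\rho^2]$, with $f_j$ supported in a short interval about $a_j$. Let $g_j$ be the nearest-point map onto that interval. The inverses in Step 1 are uniformly bounded by compactness. So, if the intervals are short enough, each $1-g_j(|r|^2)Z$ has an inverse $B_j\in\mathcal A$. Since
$$f_j(|r|^2)(1-|r|^2Z)=f_j(|r|^2)(1-g_j(|r|^2)Z),$$
we obtain
$$T\sum_jf_j(|r|^2)B_j\equiv1\equiv\sum_jB_jf_j(|r|^2)\,T.$$

**Step 3 (removing the error).** Approximate the two errors by elements of $\mathcal J_0$, and absorb the remainders with Neumann series. This gives $B',B''\in\mathcal A$ and $J',J''\in\mathcal J_0$ such that $B'T=1-J'$ and $TB''=1-J''$. On $L^2$ we have $\|T^{-1}\|\le(1-\rho^2)^{-1}$ and
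$$T^{-1}=B'+J'B''+J'T^{-1}J''.$$
Each term on the right is bounded on $L^p$ uniformly in $\theta$; the last one factors through $L^2$. By density, the right side is the inverse of $T$ on $L^p$. Proposition 1.3(a) completes the proof. $\square$
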